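\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hol}{Hol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Corona theorem for the multipliers of Cauchy transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\K$ be the space of Cauchy transforms of complex measures on the unit
circle. Using the Cauchy duality between $\K$ and the bounded holomorphic
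functions, we solve the corona problem for the multiplier algebra $M(\K)$:
for $f_1,\dots,f_n\in M(\K)$,
\[
\inf_{z\in\D}\sum_{j=1}^n|f_j(z)|>0
\quad\Longleftrightarrow\quad
\sum_{j=1}^nf_jM(\K)=M(\K),
\]
and the solutions have bounds independent of $n$. The proof rests on a
description of $M(\K)$ by local best approximation along radii. We then
extend the corona theorem to the multipliers of fractional Cauchy transforms
of every order $\alpha>0$, and show that all these algebras have Bass stable
rank one.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Holomorphic space $\K_\alpha$}

Let $\D$ be the unit disk and $\T$ its boundary. For $\alpha>0$, the space
$\K_\alpha$ consists of the functions
\[
f(z)=\int_\T\frac{d\sigma(\xi)}{(1-\ov\xi z)^\alpha},\qquad z\in\D,
\]
where $\sigma$ is a complex Borel measure on $\T$. It is a Banach space when
$\|f\|_{\K_\alpha}$ is taken to be the least total variation of a measure
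representing $f$.

The basic case is $\K=\K_1$, the space of Cauchy--Stieltjes transforms. It
lies between the Hardy spaces $H^1$ and $H^p$, $p<1$, and it is the dual of
the disk algebra under the Cauchy pairing. The monograph \cite{CMR06} is
devoted to $\K$, and \cite{HM06} to the whole scale.

\subsection{Corona problem for multiplier algebra $M(\K_\alpha)$}

The multipliers
\[
M(\K_\alpha)=\big\{\phi\in\Hol(\D):\ \phi\K_\alpha\subseteq\K_\alpha\big\}
\]
form a Banach algebra under the operator norm, and this algebra is contained
in $H^\infty$. The study of $M(\K)$ goes back to Havin, who showed that a
function $\phi\in H^\infty$ is a multiplier if
\[
\operatorname*{ess\,sup}_{\zeta\in\T}\int_\T
\frac{|\phi(\xi)-\phi(\zeta)|}{|\xi-\zeta|}\,|d\xi|<\infty
\]
(see \cite{St86}). Vinogradov \cite{Vi80} proved that every multiplier has
uniformly bounded variation on the radii. Hru\v{s}\v{c}ev and Vinogradov
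\cite{HV81} proved that the inner functions in $M(\K)$ are the Blaschke
products whose zeros satisfy
\[
\sup_{\zeta\in\T}\sum_k\frac{1-|a_k|}{|\zeta-a_k|}<\infty .
\]
Some of these products are infinite. So the polynomials are not dense in
$M(\K)$, and its maximal ideals cannot be found by the argument that works
for the disk algebra or the Wiener algebra. The corona problem asks whether
the evaluations at points of $\D$ are dense in the maximal ideal space. To
our knowledge it has not been settled for any $\alpha$. We answer it for all
of them.

\begin{theorem}\label{t1}
Let $\alpha>0$ and let $f_1,\dots,f_n\in M(\K_\alpha)$ satisfy
\begin{equation}\label{corona}
\inf_{z\in\D}\sum_{j=1}^n|f_j(z)|>0 .
\end{equation}
Then $\sum_{j=1}^nf_jg_j=1$ for some $g_1,\dots,g_n\in M(\K_\alpha)$.
Equivalently, $\D$ is dense in the maximal ideal space of $M(\K_\alpha)$.
\end{theorem}

For two functions, one of the solutions can be chosen to be an exponential.

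\begin{theorem}\label{t2}
Let $\alpha>0$ and let $f_1,f_2\in M(\K_\alpha)$ satisfy \eqref{corona}.
Then there are $h,k\in M(\K_\alpha)$ with
\[
f_1+hf_2=e^k .
\]
In particular, $M(\K_\alpha)$ has Bass stable rank one.
\end{theorem}

These theorems compare with earlier work as follows.

\begin{itemize}
\item[$\rhd$] For $H^\infty$, the corona theorem is due to Carleson
\cite{Ca62}, with bounds independent of $n$ by Rosenblum \cite{Ro80} and
Tolokonnikov \cite{To81}. Corona theorems for the multipliers of
Dirichlet-type spaces are proved in \cite{To91,Xi98,Lu23}. Theorem
\ref{t31} below gives bounds independent of $n$ in $M(\K)$.

\item[$\rhd$] For $n=1$, Theorem \ref{t1} says that the spectrum of
$\phi\in M(\K_\alpha)$ is the closure of $\phi(\D)$. Thus
$\Phi\circ\phi$ is a multiplier whenever $\Phi$ is holomorphic near that
set. The closest earlier result we know concerns $\alpha=1$, $\phi$ inner
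and $\Phi$ an automorphism of $\D$; see Matheson and Ross \cite{MR07}.

\item[$\rhd$] Stable rank one is known for the disk algebra \cite{JMW86}, for
$H^\infty$ \cite{Tr92}, and for the multipliers of Dirichlet-type spaces with
finitely atomic measure \cite{Lu14}.
\end{itemize}

Our starting point is Luo's proof \cite{Lu23} of the corona theorem for the
Dirichlet-type space $D(\mu)$. He estimates the terms of the Koszul
correction by testing them against the Cauchy dual of $D(\mu)$, on which
\emph{every} bounded holomorphic function is a multiplier. The space $\K$
has the same feature, since its norm is computed by testing against
$H^\infty$ itself. However, $\K$ is not a Hilbert space, so the Toeplitz
corona theorem used in \cite{Lu23} is not available. Nor is its norm given
by a weighted integral of a derivative. The following description of the
multipliers takes the place of both tools.

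\begin{theorem}\label{t3}
A function $\phi\in H^\infty$ belongs to $M(\K)$ if and only if
\[
\sup_{\zeta\in\T}\int_0^1\left(\inf_{h\in H^\infty}\int_\T
\frac{|\ov{\phi(\xi)}-h(\xi)|}{|\xi-t\zeta|^2}\,\frac{|d\xi|}{2\pi}\right)dt
<\infty .
\]
The sum of this quantity and $|\phi(0)|$ is comparable to $\|\phi\|_{M(\K)}$.
\end{theorem}

The point is that the approximant $h$ may be chosen separately for each $t$.
This allows us to linearize a smooth function of $\phi$ at each point of a
radius.

Section \ref{s2} contains Theorem \ref{t3} and this linearization. Section
\ref{s3} proves the corona theorem for $M(\K)$, with bounds. In Section
\ref{s4} we treat all orders $\alpha$ by solving the equation in a larger
algebra and then correcting the solution. This also gives a second proof of
the qualitative statement for $\alpha=1$. Theorem \ref{t2} is proved in
Section \ref{s5}.

We denote by $dm$ and $dA$ the normalized Lebesgue measures on $\T$ and $\D$.
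The symbol $\lesssim$ indicates an inequality up to a constant factor, and
$\approx$ indicates that it holds in both directions. Vectors and matrices
carry the Euclidean norm $|\cdot|$, and $x\cdot y=\sum_jx_jy_j$.

\section{Cauchy duality and local approximation}\label{s2}

\subsection{Cauchy duality}

For a polynomial $p=\sum p_jz^j$ and $f=\sum a_jz^j\in\Hol(\D)$ put
\[
\langle p,f\rangle_\alpha=\sum_j\frac{j!\,\Gamma(\alpha)}{\Gamma(j+\alpha)}\,
p_j\ov{a_j}.
\]
For $\alpha=1$ this is the Cauchy pairing. With
$k_\lambda(z)=(1-\ov\lambda z)^{-1}$ we have
\begin{equation}\label{repr}
\langle p,k_\lambda^\alpha\rangle_\alpha=p(\lambda),\qquad
\langle p,zk_\lambda^{\alpha+1}\rangle_\alpha=\frac{p'(\lambda)}{\alpha},
\qquad |\lambda|\le1 .
\end{equation}
The next lemma is standard (see \cite{CMR06,HM06}); we include the short
proof.

\begin{lemma}\label{basic}
Let $\alpha>0$ and $f,\phi\in\Hol(\D)$. The following hold, where a norm is
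infinite if the function is not in the space.
\begin{itemize}
\item[\rm(i)] $\|f\|_{\K_\alpha}$ is the supremum of
$|\langle p,f\rangle_\alpha|$ over polynomials with $\|p\|_\infty\le1$.
\item[\rm(ii)] $f\in\K_\alpha$ if and only if $f'\in\K_{\alpha+1}$.
\item[\rm(iii)] $\displaystyle\|\phi\|_\infty\le\|\phi\|_{M(\K_\alpha)}
=\sup_{\zeta\in\T}\|\phi k_\zeta^\alpha\|_{\K_\alpha}
=\sup_{\lambda\in\D}\|\phi k_\lambda^\alpha\|_{\K_\alpha}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) A measure $\sigma$ represents $f$ exactly when
$\langle p,f\rangle_\alpha=\int p\,d\ov\sigma$ for all polynomials $p$. Now
apply the Hahn--Banach and Riesz representation theorems.

(ii) If $\sigma$ represents $f$, then $\alpha\ov\xi\,d\sigma(\xi)$ represents
$f'$. This can be reversed, because $\K_\alpha$ contains the constants.

(iii) We have $\|k_\zeta^\alpha\|_{\K_\alpha}=1$, and
$\phi f=\int\phi k_\xi^\alpha\,d\sigma(\xi)$ if $\sigma$ represents $f$. With
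(i), this gives the first equality. The second follows from the maximum
principle, since $\langle p,\phi k^\alpha_\lambda\rangle_\alpha$ is a
polynomial in $\lambda$. For the inequality, apply the estimate
$|f(r\zeta)|\le(1-r)^{-\alpha}\|f\|_{\K_\alpha}$ to $f=\phi k_\zeta^\alpha$.
\end{proof}

Until the end of Section \ref{s3} we take $\alpha=1$. Let $P_+$ be the Riesz
projection and $P_-=I-P_+$. Identifying functions on $\T$ with their harmonic
extensions, we have
\begin{equation}\label{pminus}
P_-v(\lambda)=\int_\T\frac{\ov\lambda\xi\,v(\xi)}{1-\ov\lambda\xi}\,dm(\xi),
\qquad
\dbar P_-v(\lambda)=\int_\T\frac{\xi\,v(\xi)}{(1-\ov\lambda\xi)^2}\,dm(\xi).
\end{equation}
Let $d\omega_a=(1-|a|^2)|\xi-a|^{-2}dm(\xi)$ be the harmonic measure at
$a\in\D$. For $u\in L^\infty(\T,\C^n)$ define
\begin{align*}
[u]&=\sup\big\{|P_-(u\cdot p)(\lambda)|:\ \lambda\in\D,\
p\in H^\infty(\C^n),\ \|p\|_\infty\le1\big\},\\
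d_a(u)&=\inf_{h\in H^\infty(\C^n)}\int_\T|u-h|\,d\omega_a,\\
N(u)&=\sup_{\zeta\in\T}\int_0^1d_{t\zeta}(u)\,\frac{dt}{1-t^2}.
\end{align*}
By Harnack's inequality, $d_a(u)$ is continuous in $a$. The quantities $d_a$
and $N$ are subadditive and vanish on $H^\infty(\C^n)$. Moreover, if $S$ is a
bounded holomorphic matrix function, then replacing $h$ by $Sh$ gives
\begin{equation}\label{module}
N(Su)\le\sup_{z\in\D}\|S(z)\|_{\rm op}\,N(u).
\end{equation}
This is the form in which we use the action of $H^\infty$ on the Cauchy dual.

\begin{lemma}\label{local}
For every $u\in L^\infty(\T,\C^n)$,
\[
\|P_-u\|_\infty\le[u]\le N(u)\le9\,[u].
\]
\end{lemma}

\begin{proof}
The first inequality follows by taking $p$ constant.

The duality $(L^1/H^1_0)^*=H^\infty$ for $\C^n$-valued functions says that
\[
\sup_{\|p\|_\infty\le1}\left|\int_\T\xi\,v\cdot p\,dm\right|
=\inf_{h\in H^\infty(\C^n)}\int_\T|v-h|\,dm,\qquad v\in L^1(\T,\C^n).
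\]
Since $1-\ov\lambda z$ is invertible in $H^\infty$, it follows from
\eqref{pminus} that
\begin{align}
\sup_{\|p\|_\infty\le1}|P_-(u\cdot p)(\lambda)|
&=\inf_{h\in H^\infty(\C^n)}\int_\T|u-h|\,
\frac{|\lambda|}{|1-\ov\lambda\xi|}\,dm,\label{dual1}\\
\sup_{\|p\|_\infty\le1}|\dbar P_-(u\cdot p)(\lambda)|
&=\frac{d_\lambda(u)}{1-|\lambda|^2}.\label{dual2}
\end{align}
The function $P_-(u\cdot p)$ is antiholomorphic and vanishes at $0$.
Integrating its derivative along a radius and using \eqref{dual2}, we get
$[u]\le N(u)$.

For the last inequality, let $\lambda=r\zeta$ with $0<r<1$ and $\zeta\in\T$.
Fix $\xi\in\T$ and put $\rho=|\xi-\lambda|$. For $0\le t\le r$ we have
$r-t\le|\xi-t\zeta|$, and hence $\rho+r-t\le3|\xi-t\zeta|$. As $\rho+r\ge1$,
\[
\int_0^r\frac{dt}{|\xi-t\zeta|^2}\le\frac{9r}{\rho(\rho+r)}
\le\frac{9|\lambda|}{|1-\ov\lambda\xi|}.
\]
Therefore, for every $h\in H^\infty(\C^n)$,
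\[
\int_0^rd_{t\zeta}(u)\,\frac{dt}{1-t^2}
\le9\int_\T|u-h|\,\frac{|\lambda|}{|1-\ov\lambda\xi|}\,dm .
\]
Take the infimum over $h$, use \eqref{dual1}, and let $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t3}]
We have $\langle p,\phi k_\lambda\rangle_1=P_+(\ov\phi p)(\lambda)$. So Lemma
\ref{basic} gives the classical identity
\[
\|\phi\|_{M(\K)}=\sup\big\{\|P_+(\ov\phi p)\|_\infty:\ p\in H^\infty,\
\|p\|_\infty\le1\big\};
\]
one passes from polynomials to general $p$ by Fej\'er means. Since
$P_+(\ov\phi p)+P_-(\ov\phi p)=\ov\phi p$, we obtain
\[
[\ov\phi]\le2\|\phi\|_{M(\K)},\qquad
\|\phi\|_{M(\K)}\le\|\phi\|_\infty+[\ov\phi].
\]
Also $\|\phi-\phi(0)\|_\infty=\|P_-\ov\phi\|_\infty\le[\ov\phi]$. By Lemma
\ref{local},
\[
\|\phi\|_{M(\K)}\approx|\phi(0)|+N(\ov\phi),
\]
and $N(\ov\phi)$ is the quantity in the theorem.
\end{proof}

\subsection{Smooth functions of multipliers}

The distance $d_a(\ov f)$ controls the variance of $f$, and hence the
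second-order term in Taylor's formula.

\begin{prop}\label{smooth}
Let $f\in H^\infty(\C^n)$ with $\|f\|_\infty\le1$. Let $\Phi:\C^n\to\C^l$ be
of class $C^2$, and suppose that its first and second real differentials have
norm at most $B$ on the closed unit ball. Then
\[
N(\Phi\circ f)\le2B\,N(\ov f).
\]
\end{prop}

\begin{proof}
Fix $a\in\D$ and put $c=f(a)$. For each $h\in H^\infty(\C^n)$, the function
$(h-\ov c)\cdot(f-c)$ is holomorphic and vanishes at $a$. Thus
\[
\int_\T|f-c|^2\,d\omega_a=\int_\T(\ov f-h)\cdot(f-c)\,d\omega_a
\le2\int_\T|\ov f-h|\,d\omega_a ,
\]
and so
\begin{equation}\label{variance}
\int_\T|f-c|^2\,d\omega_a\le2\,d_a(\ov f).
\end{equation}
Taylor's formula at $c$ gives
\[
\Phi\circ f=\Phi(c)+S_1(f-c)+S_2\,\ov{(f-c)}+R,\qquad
|R|\le\tfrac B2|f-c|^2,
\]
where $S_1$ and $S_2$ are constant complex matrices of operator norm at most
$B$. The first two terms are holomorphic. Hence, by \eqref{variance},
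\[
d_a(\Phi\circ f)\le B\,d_a(\ov f)+\int_\T|R|\,d\omega_a\le2B\,d_a(\ov f).
\]
It remains to integrate along the radii.
\end{proof}

\begin{remark}
The counterpart of the harmonic multiplier algebra in \cite{Lu23} is
\[
\Q=\big\{u\in L^\infty(\T):\ N(u)+N(\ov u)<\infty\big\}.
\]
If $N(u)<\infty$, then $P_-u$ is bounded and $u-P_-u\in H^\infty$, so
$N(P_-u)=N(u)$. Theorem \ref{t3} therefore gives $\Q=M(\K)+\ov{M(\K)}$, where
the bar denotes conjugation. By Proposition \ref{smooth}, $\Q$ is stable under
composition with $C^2$ functions. In particular it is inverse closed in
$L^\infty$. Taking logarithms, we also see that every positive $u\in\Q$ which
is bounded away from zero equals $|e^\psi|^2$ for some $\psi\in M(\K)$.
\end{remark}

\section{Corona principle for $M(\K)$}\label{s3}

We use Carleson's theorem in the following form \cite{Ca62,Ro80,To81}: if
$f\in H^\infty(\C^n)$ and $0<\delta\le|f|\le1$ on $\D$, then there is
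$\gamma\in H^\infty(\C^n)$ with
\begin{equation}\label{carleson}
f\cdot\gamma=1,\qquad\|\gamma\|_\infty\le C_0(\delta),
\end{equation}
where $C_0(\delta)$ does not depend on $n$. We correct $\gamma$ by a Riesz
projection. Corrections of this kind are familiar from Tolokonnikov's work on
subalgebras of $H^\infty$ \cite{To91}; what makes one possible here is
Proposition \ref{smooth}.

\begin{theorem}\label{t31}
For $f=(f_1,\dots,f_n)\in M(\K)^n$ the following are equivalent:
\begin{itemize}
\item[\rm(i)] $g\mapsto f\cdot g$ maps $M(\K)^n$ onto $M(\K)$;
\item[\rm(ii)] $g\mapsto f\cdot g$ maps $\K^n$ onto $\K$;
\item[\rm(iii)] $\inf_\D|f|>0$.
\end{itemize}
If $0<\delta\le|f|\le1$ on $\D$, then $f\cdot g=1$ for some $g\in M(\K)^n$
with
\[
\|g\|_\infty+N(\ov g)\le C(\delta)\big(1+N(\ov f)\big)^2,
\]
where $C(\delta)$ does not depend on $n$.
\end{theorem}

\begin{proof}
Clearly (i) implies (ii). Assume (ii). By the open mapping theorem, there is
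$C$ such that each $k_\zeta$, $\zeta\in\T$, equals $f\cdot g$ with
$\|g_j\|_\K\le C$ for all $j$. Evaluating at $r\zeta$ gives
\[
\frac1{1-r}\le\frac C{1-r}\sum_{j=1}^n|f_j(r\zeta)|,
\]
so (iii) holds.

Now assume (iii), and normalize so that $\delta\le|f|\le1$. By Theorem
\ref{t3}, $N(\ov f)\le\sum_jN(\ov{f_j})<\infty$. Fix a smooth real function
$\eta$ on $[0,\infty)$ with $\eta(s)=1/s$ for $s\ge1$, and put
\[
\Phi(x)=\delta^{-2}\,\eta\big(|x|^2/\delta^2\big)\,\ov x,\qquad x\in\C^n .
\]
The first two differentials of $\Phi$ are $O(\delta^{-3})$, uniformly in $n$.
The function $\varphi=\Phi\circ f=\ov f/|f|^2$ satisfies $f\cdot\varphi=1$ on
$\T$. Proposition \ref{smooth}, applied to $\Phi$ and to $\ov\Phi$, gives
\begin{equation}\label{phi}
N(\varphi)+N(\ov\varphi)\lesssim\delta^{-3}N(\ov f).
\end{equation}

Take $\gamma$ as in \eqref{carleson}, and define an antisymmetric matrix
function $b$ on $\T$ by
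\[
b_{jk}=\gamma_j\varphi_k-\gamma_k\varphi_j .
\]
Then $bf=\gamma-\varphi$. Regard $b$ as a $\C^{n^2}$-valued function and put
$c=P_-b$. Although we know nothing about $\gamma$ beyond its boundedness,
Lemma \ref{local} and \eqref{module} give
\begin{equation}\label{cbound}
\|c\|_\infty\le N(b)\le2\|\gamma\|_\infty N(\varphi)
\lesssim C_0(\delta)\,\delta^{-3}N(\ov f).
\end{equation}
So $P_+b=b-c$ is a bounded holomorphic antisymmetric matrix function. Set
\[
g=\gamma-(P_+b)f\in H^\infty(\C^n).
\]
By antisymmetry, $f\cdot g=f\cdot\gamma=1$. On $\T$ we have
\[
g=\gamma-bf+cf=\varphi+cf .
\]
Thus $\|g\|_\infty\le\delta^{-1}+\|c\|_\infty$. Since $\ov c$ is bounded and
holomorphic, a second use of \eqref{module} gives
\[
N(\ov g)\le N(\ov\varphi)+\|c\|_\infty N(\ov f).
\]
The stated bound now follows from \eqref{phi} and \eqref{cbound}. By Theorem
\ref{t3}, each $g_j$ lies in $M(\K)$, which proves (i).
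\end{proof}

\section{Corona principle for fractional orders}\label{s4}

\subsection{An intermediate algebra}

Fix $\alpha>0$ and put $\beta=\alpha+1$. From now on, constants may depend on
$\alpha$ and on the given data. For a measurable function $F$ on $\D$ let
\[
\|F\|_*=\sup_{\zeta\in\T}\int_\D|F(z)|\,
\frac{(1-|z|^2)^{\alpha}}{|1-\ov\zeta z|^{\alpha+1}}\,dA(z),
\]
and let
\[
\B=\big\{\phi\in\Hol(\D):\ \|\phi'\|_*<\infty\big\}.
\]
Integral conditions of this type are known sufficient conditions for
multipliers; see \cite{HM06}. We prove what we need.

\begin{lemma}\label{inter}
We have:
\begin{itemize}
\item[\rm(i)] If $\phi\in\B$, then $\int_\Gamma|\phi'|\,|dz|\lesssim
\|\phi'\|_*$ for every hyperbolic geodesic $\Gamma$. In particular,
$\B\subseteq H^\infty$.
\item[\rm(ii)] $M(\K_\alpha)\subseteq\B\subseteq M(\K_{\alpha+1})$.
\item[\rm(iii)] If $g\in\Hol(\D)$ and $g'=\sum_{j=1}^nA_jf_j'$, where
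$A_j\in\B$ and $f_j\in M(\K_\alpha)$, then $g\in M(\K_\alpha)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $\zeta_1,\zeta_2\in\T$ be the endpoints of $\Gamma$. For
$z\in\Gamma$,
\[
|z-\zeta_1|\,|z-\zeta_2|=\tfrac12|\zeta_1-\zeta_2|\,(1-|z|^2),
\]
since this identity holds on a diameter and is M\"obius invariant. Hence
$\min_i|z-\zeta_i|\le1-|z|^2$.

Let $\Delta_z$ be the disk with center $z$ and radius $(1-|z|)/2$. By
subharmonicity,
\[
|\phi'(z)|\lesssim\int_{\Delta_z}\frac{|\phi'(w)|}{(1-|w|)^{2}}\,dA(w).
\]
For fixed $w$, the set $\{z\in\Gamma:w\in\Delta_z\}$ has length
$O(1-|w|)$, and it is empty unless $\min_i|w-\zeta_i|\le5(1-|w|)$. Fubini's
theorem gives
\[
\int_\Gamma|\phi'|\,|dz|\lesssim\sum_{i=1}^2
\int_{|w-\zeta_i|\le5(1-|w|)}\frac{|\phi'(w)|}{1-|w|}\,dA(w)
\lesssim\|\phi'\|_* .
\]

(ii) By rotation it suffices to make the estimates at $\zeta=1$. Let
$\phi\in M(\K_\alpha)$. Representing $\phi k_1^\alpha$ by a measure, we get
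\[
\phi(z)=\int_\T\frac{(1-z)^\alpha}{(1-\ov\xi z)^\alpha}\,d\sigma(\xi),
\qquad\|\sigma\|\le\|\phi\|_{M(\K_\alpha)} .
\]
Therefore
\[
|\phi'(z)|\frac{(1-|z|^2)^\alpha}{|1-z|^{\alpha+1}}
\le\alpha\int_\T\frac{|1-\xi|\,(1-|z|^2)^\alpha}
{|1-z|^2\,|\xi-z|^{\alpha+1}}\,d|\sigma|(\xi).
\]
Put $s=\min(\alpha,\frac12)$. Since
$(1-|z|^2)^\alpha\lesssim|1-z|^s|\xi-z|^{\alpha-s}$, the integrand is at most
a constant times
\[
\frac{|1-\xi|}{|1-z|^{2-s}\,|\xi-z|^{1+s}} .
\]
For $\xi\ne1$, the integral of this function over $z\in\C$ is finite, and by
an affine change of variable it does not depend on $\xi$. Thus $\phi\in\B$.

Next let $\phi\in\B$ and put $H=\phi'k_1^\beta$, so that
\[
\int_\D|H(w)|(1-|w|^2)^{\beta-1}\,dA(w)\le\|\phi'\|_* .
\]
The weighted Bergman reproducing formula for $H$ gives
\[
\phi'(z)=(\beta+1)\int_\D H(w)(1-|w|^2)^\beta
\frac{(1-z)^\beta}{(1-\ov wz)^{\beta+2}}\,dA(w).
\]
Integrating in $z$, we find
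\[
\phi(z)=c-\int_\D H(w)\frac{(1-|w|^2)^\beta}{1-\ov w}\,
\frac{(1-z)^{\beta+1}}{(1-\ov wz)^{\beta+1}}\,dA(w),
\]
where $|c|\le|\phi(0)|+2\|\phi'\|_*$. As $1-z=(1-\ov wz)-(1-\ov w)z$, this
can be rewritten as
\[
\phi k_1^\beta=ck_1^\beta-\int_\D H(w)(1-|w|^2)^{\beta-1}e_w\,dA(w),
\]
with
\[
e_w=\frac{1-|w|^2}{1-\ov w}\,k_w^\beta-(1-|w|^2)\,zk_w^{\beta+1}.
\]
We estimate by duality. If $p$ is a polynomial with $\|p\|_\infty\le1$, then
\eqref{repr} and the Schwarz--Pick lemma give
\[
|\langle p,e_w\rangle_\beta|\le2|p(w)|+\beta^{-1}(1-|w|^2)|p'(w)|\le3 .
\]
By Lemma \ref{basic}, $\|\phi k_1^\beta\|_{\K_\beta}\le|\phi(0)|+5\|\phi'\|_*$,
and so $\phi\in M(\K_\beta)$.

(iii) The $A_j$ are bounded and $f_j\in\B$, so $g\in\B$. By (ii), the
functions $g$, $A_j$ and $f_j$ all multiply $\K_{\alpha+1}$. Let
$u\in\K_\alpha$. Lemma \ref{basic}(ii) shows that
\[
f_j'u=(f_ju)'-f_ju'\in\K_{\alpha+1}.
\]
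Hence $(gu)'=gu'+\sum_jA_jf_j'u\in\K_{\alpha+1}$, which means that
$gu\in\K_\alpha$.
\end{proof}

Part (i) has two consequences that we use freely. An entire function of
finitely many elements of $\B$ belongs to $\B$. A primitive of $\psi\phi'$
belongs to $\B$ whenever $\phi,\psi\in\B$.

\subsection{Solution and correction}

Fix $f=(f_1,\dots,f_n)\in\B^n$ and put
\[
G(z)=\int_\D|f'(w)|\,\frac{(1-|w|^2)^\beta}{|1-\ov wz|^{\beta+2}}\,dA(w).
\]
We use the following estimate (\cite{OF96}; see \cite[Lemma 2.1]{Lu23}). If
$s>-1$ and $0\le t<s+2<r$, then for $w\in\D$ and $\zeta\in\T$,
\[
\int_\D\frac{(1-|z|^2)^s\,dA(z)}{|1-\ov wz|^r\,|1-\ov\zeta z|^t}
\lesssim\frac{(1-|w|^2)^{s+2-r}}{|1-\ov\zeta w|^t}.
\]
With $(s,t,r)=(\alpha,\alpha+1,\alpha+3)$, this and Fubini's theorem give
\begin{equation}\label{Gnorm}
\|G\|_*\lesssim\|f'\|_*<\infty .
\end{equation}
Also, since $|f'|$ is subharmonic,
\begin{equation}\label{Gmajor}
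|f'(w)|\lesssim G(z)\quad\text{whenever}\quad|w-z|\le\tfrac34(1-|z|).
\end{equation}

Let $\E$ be the class of bounded continuous functions $u$ on $\D$ such that
\[
|u(z_1)-u(z)|\lesssim(1-|z|)\,G(z)\quad\text{whenever}\quad
|z_1-z|\le\tfrac12(1-|z|).
\]
A $C^1$ function on $\C^l$, applied to $l$ elements of $\E$, gives an element
of $\E$. By \eqref{Gmajor}, $\E$ contains every bounded smooth $u$ with
$|\nabla u|\lesssim|f'|$. If $u\in\E$ is holomorphic, then $|u'|\lesssim G$
by Cauchy's estimate. So \eqref{Gnorm} yields
\begin{equation}\label{EB}
\E\cap\Hol(\D)\subseteq\B .
\end{equation}

\begin{lemma}\label{dbar}
If $F$ is continuous on $\D$ and $|F|\lesssim|f'|$, then there is $a\in\E$
with $\dbar a=F$ in the sense of distributions.
\end{lemma}

\begin{proof}
We take the usual weighted Cauchy--Green solution
\[
a(z)=\int_\D\left(\frac{1-|w|^2}{1-\ov wz}\right)^\beta
\frac{F(w)}{z-w}\,dA(w).
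\]
Fix $z\in\D$, and let $z_1$ range over the disk
$|z_1-z|\le\frac12(1-|z|)$. Write $a(z_1)=a_1(z_1)+a_2(z_1)$, where $a_1$ is
the integral over $U=\{w:|w-z|\le\frac34(1-|z|)\}$ and $a_2$ is the integral
over $\D\setminus U$. On this disk $a_2$ is holomorphic, and $a_1$ differs
from the Cauchy transform of $F1_U$ by a holomorphic function. Hence $a$ is
continuous and $\dbar a=F$.

For the first part we have
\[
|a_1(z_1)|\lesssim(1-|z|)\sup_U|f'| .
\]
This is $O(1)$ because $f$ is bounded, and it is $O\big((1-|z|)G(z)\big)$ by
\eqref{Gmajor}.

For $w\notin U$ we have $|1-\ov wz_1|\ge|z_1-w|\gtrsim|1-\ov wz|$.
Differentiating under the integral gives $|a_2'(z_1)|\lesssim G(z)$. Finally,
write $z=|z|\zeta$ with $\zeta\in\T$. Since $1-|w|^2$ and $|1-\ov w\zeta|$ are
both at most $2|1-\ov wz|$,
\[
|a_2(z)|\lesssim\int_\D|f'(w)|\frac{(1-|w|^2)^{\alpha+1}}
{|1-\ov wz|^{\alpha+2}}\,dA(w)\lesssim\|f'\|_* .
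\]
These estimates show that $a\in\E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1}]
By Lemma \ref{inter}(ii), $f\in\B^n$. We first solve the equation in $\B$ by
the standard Koszul correction \cite[Chapter VIII]{Ga81}. The functions
$\varphi_j=\ov{f_j}/|f|^2$ are bounded and satisfy
$|\nabla\varphi_j|\lesssim|f'|$. Lemma \ref{dbar} provides $a_{jk}\in\E$ with
$\dbar a_{jk}=\varphi_j\dbar\varphi_k$. The functions
\[
\gamma_j=\varphi_j+\sum_{k=1}^n(a_{jk}-a_{kj})f_k
\]
belong to $\E$ and satisfy $\dbar\gamma_j=0$ and $f\cdot\gamma=1$. By Weyl's
lemma and \eqref{EB}, $\gamma_j\in\B$.

We now correct $\gamma$ a second time, so that its derivative becomes a
combination of the $f_k'$. Put
\[
\Omega_{jk}(z)=\int_0^z\big(\gamma_j'\gamma_k-\gamma_j\gamma_k'\big)(w)\,dw,
\qquad g_j=\gamma_j-\sum_{k=1}^n\Omega_{jk}f_k .
\]
Then $\Omega_{jk}\in\B$, and $f\cdot g=1$ because $\Omega$ is antisymmetric.
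Using $\gamma\cdot f=1$ and $\gamma'\cdot f=-\gamma\cdot f'$, we get
\begin{align*}
g_j'&=\gamma_j'-\gamma_j'\,(\gamma\cdot f)+\gamma_j\,(\gamma'\cdot f)
-\sum_{k=1}^n\Omega_{jk}f_k'\\
&=-\sum_{k=1}^n\big(\gamma_j\gamma_k+\Omega_{jk}\big)f_k' .
\end{align*}
The coefficients lie in $\B$, so $g_j\in M(\K_\alpha)$ by Lemma
\ref{inter}(iii).

The equivalence with the density of $\D$ is the usual argument from Gelfand
theory, as in \cite[Chapter V]{Ga81}.
\end{proof}

\section{Stable rank}\label{s5}

As in \cite{JMW86,Tr92}, we need a suitable logarithm of $f_1$ on the set
where $f_2$ is small. In $H^\infty$ such a logarithm may be forced to be
unbounded. For multipliers, Lemma \ref{inter}(i) rules this out.

\begin{lemma}\label{log}
Let $f_1,f_2\in\B$ and $0<\varepsilon<1$. Suppose that $|f_2|\le1$ and
$|f_1|+|f_2|\ge2\varepsilon$ on $\D$. Then there is a bounded holomorphic
function $L$ on $W=\{z\in\D:|f_2(z)|<\varepsilon^2\}$ with $e^L=f_1$.
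\end{lemma}

\begin{proof}
Let $W_1=\{z\in\D:|f_2(z)|<\varepsilon\}$. Its components are simply
connected by the maximum principle, and $|f_1|>\varepsilon$ on $W_1$. So
$f_1$ has a holomorphic logarithm $L_1$ on $W_1$.

We claim that if $z_1\ne z_2$ lie in the same component of $W$, then the
geodesic segment joining them lies in $W_1$. After composing with an
automorphism of $\D$, we may suppose that $z_1$ and $z_2$ are real. Let
$\Lambda$ be a path in $W$ from $z_1$ to $z_2$, and let $\Lambda^*$ be its
reflection in the real axis. The holomorphic function
$f_2(z)\ov{f_2(\ov z)}$ has modulus less than $\varepsilon^2$ on
$\Lambda\cup\Lambda^*$.

Let $x$ be a real point between $z_1$ and $z_2$ that is not on $\Lambda$.
Along $\Lambda$, the argument of $z-x$ changes by an odd multiple of $\pi$.
It changes by the same amount along $\Lambda^*$ traversed backwards. The
resulting closed curve therefore has nonzero winding number about $x$, so $x$
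lies in a bounded component of its complement. The maximum principle gives
$|f_2(x)|^2<\varepsilon^2$, which proves the claim.

Return to the original coordinates and integrate $L_1'=f_1'/f_1$ along the
geodesic segment. By Lemma \ref{inter}(i),
\[
|L_1(z_1)-L_1(z_2)|\lesssim\varepsilon^{-1}\|f_1'\|_* .
\]
Moreover, $\operatorname{Re}L_1=\log|f_1|$ is bounded on $W_1$. We obtain $L$
by subtracting from $L_1$ a suitable multiple of $2\pi i$ on each component
of $W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
After multiplying $f_2$ by a constant, we may assume the hypotheses of Lemma
\ref{log}. Let $\E$ be the class attached to $f=(f_1,f_2)$ in Section
\ref{s4}. We shall use the entire function
\[
R(x,y)=\frac{e^{xy}-1}{x},\qquad\text{for which}\quad R_y=1+xR .
\]

First we solve the problem in $\B$. Choose a smooth function $\chi$ on $\C$,
compactly supported in $\{|w|<\varepsilon^2\}$, with $\chi(w)=1$ for
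$|w|\le\varepsilon^2/2$. Choose also a smooth $\psi$ on $\C$ with
$\psi(w)=1/w$ for $|w|\ge\varepsilon^2/2$. Let $V=\chi(f_2)L$ on $W$ and
$V=0$ on $\D\setminus W$. Then $V$ is smooth and bounded. Since $L$ is bounded
and $L'=f_1'/f_1$, we have $|\nabla V|\lesssim|f'|$, so $V\in\E$.

By Lemma \ref{dbar}, there is $a\in\E$ with $\dbar a=\psi(f_2)\dbar V$. (If
$f_2\equiv0$, we take $a=0$.) Define two elements of $\E$ by
\[
\kappa=V-f_2a,\qquad
\theta=e^VR(f_2,-a)+(e^V-f_1)\,\psi(f_2).
\]
Both $\dbar V$ and $e^V-f_1$ vanish where $|f_2|<\varepsilon^2/2$. Hence
$\dbar\kappa=0$ and
\[
\theta f_2=e^V\big(e^{-f_2a}-1\big)+e^V-f_1=e^\kappa-f_1 .
\]
So $\kappa$ is holomorphic. The continuous function $\theta$ is holomorphic
too, by the last identity if $f_2\not\equiv0$, and because $\theta=0$
otherwise. By \eqref{EB},
\begin{equation}\label{inB}
f_1+\theta f_2=e^\kappa\quad\text{with}\quad\theta,\kappa\in\B .
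\end{equation}

Next we correct this solution. Let $v\in\B$ be a primitive of
$-e^{-\kappa}\theta'$, and put
\[
k=\kappa+f_2v,\qquad h=\theta+e^\kappa R(f_2,v).
\]
Then
\[
f_1+hf_2=e^\kappa+e^\kappa\big(e^{f_2v}-1\big)=e^k .
\]
Differentiating \eqref{inB} gives
\[
\kappa'+f_2v'=q,\quad\text{where}\quad q=e^{-\kappa}(f_1'+\theta f_2').
\]
Thus $k'=q+vf_2'$. With $R$ and $R_x$ evaluated at $(f_2,v)$, we also have
\begin{align*}
h'&=\theta'+e^\kappa\big(\kappa'R+R_xf_2'+(1+f_2R)v'\big)\\
&=e^\kappa\big(qR+R_xf_2'\big),
\end{align*}
because $\theta'+e^\kappa v'=0$. So $k'$ and $h'$ are combinations of $f_1'$
and $f_2'$ with coefficients in $\B$. By Lemma \ref{inter}(iii),
$h,k\in M(\K_\alpha)$.

Finally, every pair that generates the unit ideal of $M(\K_\alpha)$ satisfies
\eqref{corona}, and $e^k$ is invertible in $M(\K_\alpha)$. Hence the Bass
stable rank is one.
\end{proof}

\begin{thebibliography}{99}

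\bibitem{Ca62} L. Carleson, \emph{Interpolations by bounded analytic functions
and the corona problem}, Ann. of Math. (2) \textbf{76} (1962), 547--559.

\bibitem{CMR06} J. A. Cima, A. L. Matheson and W. T. Ross, \emph{The Cauchy
Transform}, Math. Surveys Monogr. 125, Amer. Math. Soc., 2006.

\bibitem{Ga81} J. B. Garnett, \emph{Bounded Analytic Functions}, Academic
Press, 1981.

\bibitem{HM06} R. A. Hibschweiler and T. H. MacGregor, \emph{Fractional Cauchy
Transforms}, Chapman \& Hall/CRC, 2006.

\bibitem{HV81} S. V. Hru\v{s}\v{c}ev and S. A. Vinogradov, \emph{Inner
functions and multipliers of Cauchy type integrals}, Ark. Mat. \textbf{19}
(1981), 23--42.

\bibitem{JMW86} P. W. Jones, D. Marshall and T. Wolff, \emph{Stable rank of
the disc algebra}, Proc. Amer. Math. Soc. \textbf{96} (1986), 603--604.

\bibitem{Lu14} S. Luo, \emph{The corona theorem and Bass stable rank for
$M(D(\sum_{i=1}^ka_i\delta_{\zeta_i}))$}, arXiv:1401.7053.

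\bibitem{Lu23} S. Luo, \emph{Corona theorem for the Dirichlet-type space},
J. Geom. Anal. \textbf{32} (2022); arXiv version, September 2023.

\bibitem{MR07} A. L. Matheson and W. T. Ross, \emph{An observation about
Frostman shifts}, Comput. Methods Funct. Theory \textbf{7} (2007), 111--126.

\bibitem{OF96} J. M. Ortega and J. F\`abrega, \emph{Pointwise multipliers and
corona type decomposition in BMOA}, Ann. Inst. Fourier \textbf{46} (1996),
111--137.

\bibitem{Ro80} M. Rosenblum, \emph{A corona theorem for countably many
functions}, Integral Equations Operator Theory \textbf{3} (1980), 125--137.

\bibitem{St86} P. Stoilov, \emph{Multipliers of integrals of Cauchy--Stieltjes
type}, Mathematics and Education in Mathematics, 1986; arXiv:0901.1810.

\bibitem{To81} V. A. Tolokonnikov, \emph{Estimates in the Carleson corona
theorem, ideals of the algebra $H^\infty$, a problem of Sz.-Nagy}, Zap.
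Nauchn. Sem. LOMI \textbf{113} (1981), 178--198.

\bibitem{To91} V. A. Tolokonnikov, \emph{The corona theorem in algebras of
bounded analytic functions}, Amer. Math. Soc. Transl. (2) \textbf{149} (1991).

\bibitem{Tr92} S. Treil, \emph{The stable rank of the algebra $H^\infty$
equals $1$}, J. Funct. Anal. \textbf{109} (1992), 130--154.

\bibitem{Vi80} S. A. Vinogradov, \emph{Properties of multipliers of
Cauchy--Stieltjes integrals and some factorization problems for analytic
functions}, Amer. Math. Soc. Transl. (2) \textbf{115} (1980), 1--32.

\bibitem{Xi98} J. Xiao, \emph{The $\overline\partial$-problem for multipliers
of the Sobolev space}, Manuscripta Math. \textbf{97} (1998), 217--232.

\end{thebibliography}

\end{document}
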